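\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}

\title{\bf Carry Codes: Optimal Coin Weighing with Incorrect Answers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
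We study non-adaptive coin weighing when some answers are wrong. An unknown subset of $n$ coins is counterfeit, each query returns the number of counterfeit coins in a chosen pool, and an adversary replaces a fraction $\tau$ of the answers by arbitrary numbers. With correct answers the optimal number of queries is $(2+o(1))n/\log n$, and it is attained in polynomial time. With wrong answers, $O(n/\log n)$ queries are known to suffice for every $\tau<1/4$. However, the best efficient scheme needs $O(n\log\log n/\log n)$ queries and a small $\tau$, and the best existence bound is a factor $\log 3$ above the lower bound. For the sparse Walsh-Hadamard transform, the SPRIGHT algorithm showed that bins with coded signatures, together with peeling, make robustness cost only a constant factor. We ask whether the same is true here, where every check must itself be a set of coins.

We show that it is true for \emph{every} design. Any $M$ pools can be replaced by $O(M)$ explicit pools from which the $M$ original answers are computed exactly, in $O(M)$ operations, when a fraction $1/4-\eps$ of the new answers is wrong. The coins may have arbitrary real weights, and $1/4$ is best possible. This gives a polynomial-time coin weighing scheme with $O(n/\log n)$ queries for every $\tau<1/4$. We also determine the leading constant: for every $\tau<1/4$, the minimum number of queries is $\frac{2+o(1)}{1-2\tau}\cdot\frac{n}{\log n}$.
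\end{abstract}

\section{Introduction}
Coin weighing is one of the oldest problems in combinatorial search. Some of $n$ coins are counterfeit, and a scale reports how many counterfeit coins lie in any chosen set, called a \emph{pool}. The same problem arises as quantitative group testing, as the design of signature codes for the $n$-user binary adder channel \cite{CW}, and as the reconstruction of a database from counting queries \cite{DMT}. Erd\H{o}s and R\'enyi \cite{ER} proved that $(2-o(1))n/\log n$ non-adaptive weighings are necessary, and Lindstr\"om \cite{Lin} and Cantor and Mills \cite{CM} gave matching designs. These designs extract about $\frac12\log n$ bits from each answer and rely on every answer being right.

\subsection{Motivation and Contributions}
Suppose that a fraction $\tau$ of the answers may be arbitrarily wrong. Bshouty \cite{Bsh12} showed that recovery is impossible for $\tau>1/4$ and that $\Theta(n/\log n)$ queries are necessary and sufficient for $\tau<1/4$. His polynomial-time scheme uses $O(n\log\log n/\log n)$ queries and tolerates only some smaller constant fraction of errors. Erdo\u{g}an, Maringer and Polyanskii \cite{EMP} proved the existence of designs with $\frac{2\log 3+o(1)}{1-2\tau}\cdot\frac n{\log n}$ queries. To our knowledge, two questions have remained open: whether the optimal order can be attained efficiently for any constant $\tau>0$, and what the leading constant is. We answer both.

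Our goal of robustness at constant cost is suggested by the SPRIGHT framework of Li, Bradley, Pawar and Ramchandran \cite{SPRIGHT}. It hashes a sparse unknown vector into a few groups of bins, gives each bin a short signature taken from an error-correcting code, and peels off the entries that the bins identify. Noise then costs only a constant factor. Our construction has a similar structure, with \emph{the vector of errors in the answers} as the sparse unknown.

The obstacle is that a signature has to be measured with pools. A sum of pools is not a pool. A sum modulo $2$ is a pool, but it checks only the lowest bit of an answer. We therefore compute each check over the integers and query all of its binary digits, carries included. In a bin of constant size a check has a constant number of digits, so the new pools can be kept to a small fraction of the old ones. They can then be protected by the recursion of Spielman \cite{Spi}. The resulting \emph{carry code} applies to any design, and it is also the main component of our design with the sharp constant.

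\subsection{Notation and Organization}
We write $[n]=\{1,\dots,n\}$ and take logarithms in base $2$. Vectors and matrices are in boldface, $\one$ is the all-ones vector, and $\|\bx\|_0$ is the number of non-zero entries of $\bx$. Arithmetic is over $\R$ unless stated otherwise. An \emph{operation} is an addition, subtraction, multiplication, division or comparison of real numbers.

Section~\ref{sec:setup} states the problem and the results, and Section~\ref{sec:example} explains the idea on a small example. Section~\ref{sec:framework} builds the carry code, which tolerates some constant fraction of errors. Section~\ref{sec:optimal} derives from it the designs with optimal tolerance and optimal length. Section~\ref{sec:apps} gives applications. The main proofs are in the appendices.

\section{Problem Setup and Main Results}\label{sec:setup}
\subsection{Problem Setup}
A \emph{design} is a matrix $\bA\in\{0,1\}^{m\times n}$ whose rows are the pools. If the coins have weights $\bx\in\R^n$, the correct answers are $\bA\bx$. We observe them after an adversary, who knows $\bA$ and $\bx$, has made $E$ of them \emph{wrong} and $F$ of them \emph{missing}. The positions of the missing answers are known, and those of the wrong answers are not.

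In coin weighing, $\bx\in\{0,1\}^n$. We say that $\bA$ is \emph{$\delta$-robust} if
\[
\|\bA\bx-\bA\bx'\|_0>\delta m\qquad\text{for all distinct }\bx,\bx'\in\{0,1\}^n .
\]
This holds exactly when $\bx$ is determined by the observations whenever $2E+F\le\delta m$. Thus a fraction $\tau$ of wrong answers corresponds to $\delta=2\tau$. Let $m^\star(n,\delta)$ be the least number of rows of a $\delta$-robust design.

\subsection{Main Results}
\begin{thm}[\bf Robustness at constant cost]\label{thm:transfer}
Every design $\bA\in\{0,1\}^{M\times n}$ can be converted, deterministically and in polynomial time, into a design $\widetilde\bA\in\{0,1\}^{m\times n}$ with the following property. For every $\bx\in\R^n$, the vector $\bA\bx$ is computed exactly from the damaged answers $\widetilde\bA\bx$ in $O(M)$ operations. There are two options:
\begin{itemize}
\item {\bf high noise}: for any fixed $0<\eps<1/2$, we have $m=O(\eps^{-10}M)$, and any damage with $2E+F\le(1/2-\eps)m$ is allowed;
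\item {\bf low noise}: for any fixed, sufficiently small $\tau>0$ and $M\ge\tau^{-2}$, we have $m\le\big(1+O(\sqrt\tau\log\frac1\tau)\big)M$, and any damage with $E+F\le\tau m$ is allowed.
\end{itemize}
The constants in the bounds on $m$ are absolute. Those in the running times depend on $\eps$ or $\tau$.
\end{thm}

\begin{thm}[\bf Efficient coin weighing]\label{thm:coin}
For every fixed $\tau<1/4$ there is a design with $O(n/\log n)$ pools that recovers every $\bx\in\{0,1\}^n$ when a fraction $\tau$ of the answers is wrong. Construction and decoding are deterministic and take polynomial time. For small $\tau$, the number of pools is $\big(2+O(\sqrt\tau\log\frac1\tau)+o(1)\big)n/\log n$.
\end{thm}
\begin{proof}[Proof of Theorems~\ref{thm:transfer} and~\ref{thm:coin}]
See Appendix~\ref{app:main}.
\end{proof}

\begin{thm}[\bf Sharp constant]\label{thm:sharp}
For every fixed $0\le\delta<1/2$,
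\[
m^\star(n,\delta)=\frac{2+o(1)}{1-\delta}\cdot\frac{n}{\log n}.
\]
For every fixed $\zeta>0$ and large $n$, a design with $m\le\frac{2+\zeta}{1-\delta}\cdot\frac n{\log n}$ pools can be sampled in polynomial time. With probability $1-e^{-\Omega(m)}$ it is $\delta$-robust, and every $\bx\in\{0,1\}^n$ is recovered in polynomial time from any $(1-\delta)m$ of its correct answers.
\end{thm}
\begin{proof}
See Appendix~\ref{app:sharp}.
\end{proof}

\begin{rmk}
The limit $\delta=1/2$ is the Plotkin bound, as in \cite{Bsh12}. The columns of a $\delta$-robust design are $n$ binary words at mutual distance more than $\delta m$. Their average distance is at most $\frac{mn}{2(n-1)}$, so for fixed $\delta>1/2$ and large $n$ no design exists. Hence the tolerances in Theorems~\ref{thm:transfer} and~\ref{thm:coin} cannot be increased.
\end{rmk}

\begin{rmk}
At the sharp length of Theorem~\ref{thm:sharp}, our decoder is efficient for missing answers only. Wrong answers are corrected at that length by exhaustive search, and in polynomial time at the length of Theorem~\ref{thm:coin}. The constants in our constructions are very large and have not been optimized.
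\end{rmk}

\subsection{Related Work}
The closest results are those of \cite{Bsh12,EMP}. For a constant fraction $\tau$ of wrong answers, they compare with ours as follows.
\begin{center}
\begin{tabular}{llll}
\hline
& number of pools & error fraction & efficient \\ \hline
\cite{Bsh12} & $O(n/\log n)$ & any $\tau<1/4$ & no\\
\cite{EMP} & $\frac{2\log3+o(1)}{1-2\tau}\,n/\log n$ & any $\tau<1/4$ & no\\
\cite{Bsh12} & $O(n\log\log n/\log n)$ & some constant & yes\\
\cite{EMP} & $O(n/\log\log n)$ & any $\tau<1/16$ & yes\\
Theorem~\ref{thm:coin} & $O(n/\log n)$ & any $\tau<1/4$ & yes\\
Theorem~\ref{thm:sharp} & $\frac{2+o(1)}{1-2\tau}\,n/\log n$ & any $\tau<1/4$ & for missing answers\\ \hline
\end{tabular}
\end{center}
Other noise models include bounded adversarial perturbations \cite{LW} and random noise \cite{LSLM}. Linear programming tolerates a constant fraction of wrong answers when $\Theta(n)$ queries are available \cite{DMT}. Sparse-graph codes were applied to noiseless quantitative group testing in \cite{Kar}.

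Several of our ingredients are borrowed. Querying the binary digits of check symbols appears in \cite{EMP}, with one long Reed--Solomon code and a cost of order $\log n$ pools per error. Short codes placed on the bins of a sparse graph go back to Tanner \cite{Tan}, and the recursion in Section~\ref{sec:recursion} is Spielman's \cite{Spi}. Section~\ref{sec:soft} adapts the distance amplification of Alon et al.\ \cite{ABNNR}, with soft decoding in the manner of Forney \cite{For} and of Guruswami and Indyk \cite{GI}. Bounding a rank by exposing rows and applying the Littlewood--Offord inequality is a standard method; see \cite{BM} for the use of that inequality in coin weighing. What is new is a way to run these constructions on exact real sums with $0/1$ queries and constant overhead, and the design of Section~\ref{sec:random}.

\section{Main Idea: A Simple Example}\label{sec:example}
\subsection{Pools and Carries}
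Take four coins and three pools, and let $v_1,v_2,v_3\in\{0,1\}$ record whether a coin lies in each pool. We would like to measure the checks $c_1=v_1+v_2+v_3$ and $c_2=v_1+2v_2+3v_3$. They are not $0/1$-valued, but their binary digits are.

\begin{example}\label{ex:small}
The table lists the original pools, the five digit pools, and the correct answers for $\bx=(1,1,0,1)$.
\begin{center}
\begin{tabular}{c|ccc|cc|ccc}
& $v_1$ & $v_2$ & $v_3$ & \multicolumn{2}{c|}{digits of $c_1$} & \multicolumn{3}{c}{digits of $c_2$}\\
& & & & $2^0$ & $2^1$ & $2^0$ & $2^1$ & $2^2$\\ \hline
coin 1 & 1&1&0 & 0&1 & 1&1&0\\
coin 2 & 0&1&1 & 0&1 & 1&0&1\\
coin 3 & 1&1&1 & 1&1 & 0&1&1\\
coin 4 & 0&0&1 & 1&0 & 1&1&0\\ \hline
answer & 1&2&2 & 1&2 & 3&2&1
\end{tabular}
\end{center}
Recombining the digit answers gives $1+2\cdot2=5$ and $3+2\cdot2+4\cdot1=11$. These are $u_1+u_2+u_3$ and $u_1+2u_2+3u_3$, where $\bu=(1,2,2)$ holds the original answers. By linearity, both identities hold for all real weights.
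\end{example}

\subsection{Correcting Answers as Sparse-Graph Decoding}
Suppose that $u_2$ is reported as $7$. The two identities now fail by $5$ and $10$. The ratio of these residuals locates the error and the first residual gives its value, so it can be peeled off. This is the counterpart of a single-ton bin in \cite{SPRIGHT}. A wrong digit answer breaks only one identity and is also recognized.

A single large bin is too expensive: correcting $E$ errors among $M$ pools takes $2E$ checks, each with order $\log M$ digits. We therefore use many bins of constant size and put each pool in three of them. The adversary can overload some bins, but if the bins come from an expander, few pools lie in two overloaded bins. A majority vote then removes most errors. The adversary can also attack the digit pools. These are ordinary pools and there are few of them, so we protect them in the same way.

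\section{The Carry Code: General Architecture and Algorithm}\label{sec:framework}
\begin{defi}[\bf Pooling code]
A \emph{pooling code} is a map $g:\{0,1\}^M\to\{0,1\}^m$. For a design $\bA$ with $M$ rows, $g(\bA)$ is the design obtained by applying $g$ to each column. We say that $g$ \emph{corrects $E$ errors} if a single algorithm, for all $\bA$ and all real $\bx$, computes $\bA\bx$ from any vector that differs from $g(\bA)\bx$ in at most $E$ entries.
\end{defi}
If $g$ corrects $E$ errors, then
\begin{equation}\label{eq:weight}
\bA\bx\ne\zero\quad\Longrightarrow\quad\|g(\bA)\bx\|_0>E,
\end{equation}
since otherwise the zero vector would have to be decoded both as $\bA\bx$ and as $\zero$. We use the following graphs.

\begin{fact}[\cite{MSS,Coh}]\label{fact:graph}
For all $q\ge3$ and $N\ge1$ one can construct, in deterministic polynomial time, a $q$-regular bipartite multigraph with $N$ vertices on each side whose biadjacency matrix $\bH$ has second largest singular value at most $2\sqrt q$.
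\end{fact}

\subsection{Observation Generator: Bins and Signatures}
Let $q\ge4^8$ be a power of four, and set
\[
d=q^2,\qquad s=72\,q^{3/2},\qquad \ell=4\log q+2 .
\]
Then $2s\le d$. Choose a prime $p$ with $2d<p<4d$, and let $\bC$ be the $2s\times d$ integer matrix whose entry $C_{ij}\in[p-1]$ is the inverse of $i+j$ modulo $p$.

Let $M\ge d$ and $N=\lceil M/d\rceil$, and take the graph of Fact~\ref{fact:graph}. It has $Nd$ ordered pairs $(e,e')$ of edges with a common right endpoint, where $e=e'$ is allowed. We pad every vector of length $M$ with zeros to length $Nd$ and index its entries by these pairs.

\begin{defi}[\bf Bins and signatures]
There are three groups of $N$ bins. The index $(e,e')$ is hashed by the left endpoint of $e$ in group $1$, by the common right endpoint in group $2$, and by the left endpoint of $e'$ in group $3$. Every bin $\mathcal B$ receives exactly $d$ indices. For $\bv\in\{0,1\}^M$, the word $R_q(\bv)$ lists, for every bin $\mathcal B$, the $\ell$ binary digits of each entry of $\bC\bv_{\mathcal B}$.
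\end{defi}
The entries of $\bC\bv_{\mathcal B}$ are less than $dp<4q^4=2^\ell$, so $\ell$ digits are enough. Since $N\le2M/d$ and $\ell\le5\log q$, the length of $R_q(\bv)$ is
\begin{equation}\label{eq:length}
3N\cdot2s\cdot\ell\le\beta_qM,\qquad \beta_q=\frac{4320\log q}{\sqrt q}.
\end{equation}
Given answers to the pools of $\bA$ and $R_q(\bA)$, the \emph{observation} of a bin consists of $d+2s$ numbers. The first $d$ are the answers at its indices. The other $2s$ are obtained by recombining the digit answers of each check with the weights $1,2,\dots,2^{\ell-1}$.

\begin{prop}[\bf Bin observation model]\label{prop:bin}
Let $\bu=\bA\bx$. If all answers are correct, the observation of bin $\mathcal B$ is $(\bu_{\mathcal B},\bC\bu_{\mathcal B})$. The real linear code $\{(\mathbf z,\bC\mathbf z):\mathbf z\in\R^d\}$ has minimum distance at least $2s+1$. A wrong answer changes at most one coordinate of at most one observation in each group.
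\end{prop}
\begin{proof}
If $\mathbf a_i$ is column $i$ of $\bA$, the recombined answers are $\sum_ix_i\bC(\mathbf a_i)_{\mathcal B}=\bC\bu_{\mathcal B}$. Modulo $p$, the matrix $\bC$ is a Cauchy matrix, so all its square submatrices are non-singular modulo $p$ and hence over $\R$. If $1\le\|\mathbf z\|_0=w\le2s$, then $\bC\mathbf z$ has at most $w-1$ zeros, which gives the distance. The last claim is immediate from the definition.
\end{proof}

\subsection{Reconstruction Engine: Peeling Decoder}
The decoder holds an estimate $\widehat\bu$ of $\bA\bx$ and an estimate $\widehat{\mathbf r}$ of $R_q(\bA)\bx$. A \emph{peeling round} has two steps.
\begin{itemize}
\item {\it Bin detection.} Each bin forms its observation from $\widehat\bu$ and $\widehat{\mathbf r}$. If a codeword $(\mathbf z,\bC\mathbf z)$ lies within Hamming distance $s$, the bin proposes $\mathbf z$ as the values at its indices. The codeword is found by trying all error positions, which takes a constant number of operations for fixed $q$.
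\item {\it Peeling.} If at least two of the three bins of an index propose the same value, that value is written into $\widehat\bu$. Padding entries stay zero.
\end{itemize}

\begin{prop}[\bf Peeling decoder performance]\label{prop:peel}
Suppose that $\widehat\bu$ and $\widehat{\mathbf r}$ together have $E\le M/q$ wrong entries. After one round, $\widehat\bu$ has at most $E/8$ wrong entries. If $\widehat{\mathbf r}$ is correct, repeated rounds produce $\bA\bx$ exactly, using $O(M)$ operations in total for fixed $q$.
\end{prop}
\begin{proof}
See Appendix~\ref{app:peel}.
\end{proof}

\subsection{Recursive Design and Algorithm Guarantees}\label{sec:recursion}
Fix $q_0=4^{20}$, for which $\beta_{q_0}<1/4$. Let $R$ be the map $R_{q_0}$, padded with zeros so that an input of length $M$ has an output of length exactly $\lceil M/4\rceil$. Put $M_0=4q_0^2$ and $\tau_0=1/M_0$.

\begin{defi}[\bf Carry code]
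For $\bv\in\{0,1\}^M$, let $g_0(\bv)=\bv$ if $M<M_0$, and otherwise
\[
g_0(\bv)=\big(\bv,\ \mathbf w,\ R(\mathbf w)\big),\qquad\text{where }\mathbf w=g_0(R(\bv)).
\]
\end{defi}

\begin{prop}\label{prop:base}
The code $g_0$ has length between $M$ and $2M$, and it corrects $\tau_0M$ errors in $O(M)$ operations.
\end{prop}
\begin{proof}
See Appendix~\ref{app:peel}.
\end{proof}

\section{Designs with Optimal Robustness}\label{sec:optimal}
\subsection{Optimal Tolerance: Soft Bin Detection}\label{sec:soft}
To raise the tolerance from $\tau_0$ to nearly $1/4$, we hash the pools of $g_0$ into bins once more. Each bin is now measured through the generator matrix of a binary code, which plays the role of the coded offsets in \cite{SPRIGHT}.

Fix $0<\eps<1/2$. Let $t=\lceil8/(\tau_0\eps^2)\rceil$, and let $P$ be the least prime with $P\ge2t/\eps$. For $\alpha=0,\dots,P-1$ define the integer linear form
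\[
\lambda_\alpha(\bv)=\sum_{j=1}^t(\alpha^{j-1}\bmod P)\,v_j\qquad(0^0=1),
\]
which maps $\{0,1\}^t$ into $\{0,\dots,tP-1\}$. Let $\bG$ be a $0/1$ matrix with $L_0=O(tP/\eps^2)$ rows and columns $\bG_0,\dots,\bG_{tP-1}$ such that every non-empty sum modulo $2$ of columns of $[\bG\ \one]$ has weight at least $(1/2-\eps/4)L_0$. A random matrix has this property with positive probability, by Hoeffding's inequality and a union bound. Its size depends only on $\eps$, so it can be found by exhaustive search. Define
\[
h(\bv)=\big(\bG_{\lambda_\alpha(\bv)}\big)_{\alpha=0}^{P-1}\in\{0,1\}^L,\qquad L=PL_0=O(\eps^{-10}).
\]

\begin{defi}[\bf High-noise code]
Let $N$ be the length of $g_0$ on inputs of length $M$. Take the $t$-regular graph of Fact~\ref{fact:graph} with $N$ vertices on each side. Its left vertices are the coordinates of $g_0(\bv)$, and its right vertices are bins. Each bin reads one coordinate along each of its $t$ edges and outputs $h$ of these $t$ bits. The word $g_\eps(\bv)$ is the concatenation of the outputs, and has length $m=NL$.
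\end{defi}

The decoder lets each bin choose its nearest codeword and attach a confidence to it. Each coordinate then takes a weighted vote among its bins, and the decoder of $g_0$ removes the remaining errors.

\begin{prop}\label{prop:soft}
The code $g_\eps$ has the following properties.
\begin{itemize}
\item[(i)] If $2E+F\le(1/2-\eps)m$, then $\bA\bx$ is computed from the damaged answers $g_\eps(\bA)\bx$ in $O(M)$ operations.
\item[(ii)] If $\bA\bx\ne\zero$, then no real number occurs in more than $(1/2+\eps)m$ entries of $g_\eps(\bA)\bx$.
\end{itemize}
\end{prop}
\begin{proof}
See Appendix~\ref{app:soft}.
\end{proof}

\subsection{Optimal Length: A Random Design}\label{sec:random}
We recall the noiseless result.
\begin{fact}[\cite{ER,Lin,CM}; see also \cite{Bsh09}]\label{fact:lind}
A design that is injective on $\{0,1\}^n$ has at least $(2-o(1))n/\log n$ rows. There is one with $(2+o(1))n/\log n$ rows that can be constructed and decoded in deterministic polynomial time.
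\end{fact}

The low-noise code wastes almost no pools but has small tolerance, and the high-noise code has the opposite profile. Placing them side by side does not help, because the adversary can attack either part. We instead put both inside every pool. The coins are split into many classes, and a pool takes a row of the low-noise design on a few classes and a row of the high-noise design on all the others. The high-noise part is repeated over a block of pools, so it introduces only one extra unknown per block.

Fix $\delta<1/2$ and $0<\eps<(1/2-\delta)/4$ with $1/\eps$ an integer. Let $W$ be a large constant multiple of $1/\eps$. After adding dummy coins, split the coins into $W$ classes of size $n_1=\lceil n/W\rceil$, and write $\bx=(\bx_1,\dots,\bx_W)$. We use three designs on $n_1$ coins:
\begin{itemize}
\item $\bA_1$ is the design of Fact~\ref{fact:lind}, with $M_1$ rows;
\item $\bB$ is its low-noise version from Theorem~\ref{thm:transfer}, with tolerance $\tau_1=\tau_1(\eps)$ so small that it has $m_1\le(1+\eps)M_1$ rows; its first $M_1$ rows are $\bA_1$ (see Appendix~\ref{app:main});
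\item $\bZ=g_\eps(\bA_1)$, with at most $KM_1$ rows, where $K=K(\eps)$.
\end{itemize}

\begin{defi}[\bf Random design]\label{def:random}
The design $\bA$ has $D$ blocks of $1/\eps$ pools, so $m=D/\eps$. Here $D$ is the least multiple of $\binom W{\eps W}$ for which
\begin{equation}\label{eq:m}
(1-\delta-3\eps)\,m\ge Wm_1 .
\end{equation}
Block $r$ is assigned a set $S_r\subset[W]$ of size $\eps W$, and all such sets are used equally often. The following choices are independent.
\begin{itemize}
\item For each block $r$ and class $c\notin S_r$, choose a uniform row of $\bZ$. All pools of the block use this row on class $c$.
\item For each pool of block $r$ and class $c\in S_r$, choose a uniform row of $\bB$ and a fair bit. On class $c$ the pool uses this row if the bit is $1$, and is empty otherwise.
\end{itemize}
\end{defi}

For a set $I$ of pools, call class $c$ \emph{undetermined by $I$} if some real $\bx$ satisfies $(\bA\bx)_I=\zero$ and $\bA_1\bx_c\ne\zero$.

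\begin{prop}\label{prop:random}
There is $\kappa=\kappa(\eps)\in(0,1)$ such that, for a sufficiently large constant $W$, the following hold with probability $1-e^{-\Omega(m)}$.
\begin{itemize}
\item[(i)] Every set of at least $(1-\delta)m$ pools leaves at most $\kappa W$ classes undetermined.
\item[(ii)] If a real $\bx$ vanishes outside at most $\kappa W$ classes and $\bA_1\bx_c\ne\zero$ for some $c$, then $\|\bA\bx\|_0>\delta m$.
\end{itemize}
\end{prop}
\begin{proof}
See Appendix~\ref{app:sharp}.
\end{proof}
By (i), most classes can be decoded and peeled off. By (ii), the rest are then determined.

\section{Applications}\label{sec:apps}
Theorem~\ref{thm:transfer} assumes nothing about $\bA$ or $\bx$, so it applies to other problems with additive queries.

\begin{example}[Few counterfeit coins with real weights]
Bshouty and Mazzawi \cite{BM} showed that, for $2\le k\le n$, some design with $O(k\log n/\log k)$ pools determines every $k$-sparse real vector. By Theorem~\ref{thm:transfer}, the same order suffices when any fixed fraction $\tau<1/4$ of the answers is wrong. Vorobyev \cite{Vor} proved such a bound for averages of at most $k$ codewords and asked for a code of optimal rate with an efficient decoder. For wrong answers, Theorem~\ref{thm:transfer} reduces this question to its noiseless version.
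\end{example}

For a graph, an \emph{additive query} $Q(S)$ returns the number of edges inside a vertex set $S$. With correct answers, $\Theta(n^2/\log n)$ queries are necessary and sufficient to learn a graph on $n$ vertices \cite{GK}. Arbitrary sets of edges cannot be queried, but our code can be applied on both sides of the adjacency matrix.

\begin{cor}
Every simple graph on $n$ vertices can be reconstructed in deterministic polynomial time from $O(n^2/\log n)$ non-adaptive additive queries, even if $1\%$ of the answers are wrong.
\end{cor}
\begin{proof}
Let $\mathbf X$ be the adjacency matrix, $\bA$ the design of Fact~\ref{fact:lind}, and $g=g_{1/10}$, which corrects a fraction $1/5$ of errors. The identity
\[
\one_S^T\mathbf X\one_T=Q(S\cup T)+Q(S\cap T)-Q(S\setminus T)-Q(T\setminus S)
\]
gives each of the $O(n^2/\log n)$ entries of $g(\bA)\,\mathbf X\,g(\mathbf I_n)^T$ with four queries. At most $1/25$ of the entries are wrong, so at most $1/5$ of the rows have more than a fraction $1/5$ of wrong entries. Decoding each row, with the decoder stopped at its time bound, gives $g(\bA)\mathbf X$ with at most $1/5$ of its rows wrong. Decoding each column then gives $\bA\mathbf X$, and Fact~\ref{fact:lind} gives $\mathbf X$.
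\end{proof}

\section{Conclusions}
We have shown that any non-adaptive collection of additive queries on arbitrary subsets can be protected against a fraction $1/4-\eps$ of wrong answers at constant cost. For coin weighing this gives an efficient scheme of optimal order and optimal tolerance, and it leads to the exact leading constant $2/(1-2\tau)$. It remains open whether wrong answers can be corrected in polynomial time at that exact constant, and whether adaptive algorithms can also be protected at constant cost.

\appendix
\section*{Appendices}

\section{Proof of Theorems~\ref{thm:transfer} and~\ref{thm:coin}}\label{app:main}
\paragraph{High noise.} Take $\widetilde\bA=g_\eps(\bA)$. It has $NL\le2ML=O(\eps^{-10}M)$ rows, and Proposition~\ref{prop:soft}(i) provides the decoder.

\paragraph{Low noise.} Let $q$ be the largest power of four with $q\le1/(2\tau)$. Then $M\ge q^2$ and $\beta_q=O(\sqrt\tau\log\frac1\tau)$. Assume that $\tau$ is so small that $q\ge\tau_0^{-2}$. Then $\beta_q\le1/4$ and $\tau_0\beta_q\ge1/q$. By \eqref{eq:length} we may pad $R_q$ with zeros to length $M'=\lceil\beta_qM\rceil\le2\beta_qM$. Let $\widetilde\bA$ be the image of $\bA$ under the code
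\[
\bv\mapsto\big(\bv,\ g_0(R_q(\bv))\big).
\]
Its first $M$ rows are $\bA$, and $m\le(1+4\beta_q)M\le2M$. Replace the missing answers by zeros. The number of wrong answers is then at most
\[
\tau m\le2\tau M\le M/q\le\tau_0M'.
\]
Proposition~\ref{prop:base} recovers $R_q(\bA)\bx$, and Proposition~\ref{prop:peel} then recovers $\bA\bx$.

In both options the construction uses only the graphs of Fact~\ref{fact:graph} and objects of constant size, so it takes deterministic polynomial time. This proves Theorem~\ref{thm:transfer}.

\paragraph{Coin weighing.} Apply Theorem~\ref{thm:transfer} to the design of Fact~\ref{fact:lind}, with $\eps\le1/2-2\tau$ or with the low-noise option, and follow it by the noiseless decoder. The running time is also polynomial in bit operations. Indeed, an answer outside $\{0,\dots,n\}$ is wrong and may be replaced by $0$. Every estimate computed afterwards arises from the answers through $O(\log^2n)$ successive linear maps from a fixed finite set of rational matrices, so it has $O(\log^2n)$ bits. This proves Theorem~\ref{thm:coin}.\qed

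\section{Peeling Decoder Analysis}\label{app:peel}
\subsection{Proof of Proposition~\ref{prop:peel}}
Call a bin \emph{overloaded} if its observation has more than $s$ wrong coordinates. By Proposition~\ref{prop:bin}, every other bin proposes the correct values, and each group has at most $b=E/s$ overloaded bins. Since $E\le M/q\le Nq$, we have $b\le N/\sqrt q$.

An entry can be wrong after the round only if two of its three bins are overloaded. The numbers of indices shared by pairs of bins are the entries of $q\bH$ for groups $(1,2)$ and $(3,2)$, and the entries of $\bH\bH^T$ for groups $(1,3)$. Both matrices have all row and column sums equal to $q^2$. Their second singular values are at most $2q^{3/2}$ and $4q\le2q^{3/2}$. Splitting indicator vectors into their components along $\one$ and orthogonal to $\one$, we see that two sets of at most $b$ bins from different groups share at most
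\[
\frac{q^2b^2}{N}+2q^{3/2}b\le3q^{3/2}b
\]
indices. Summing over the three pairs of groups, at most $9q^{3/2}E/s=E/8$ entries are wrong.

If $\widehat{\mathbf r}$ is correct, then at most $E/8^i$ entries are wrong after $i$ rounds. A round changes nothing exactly when $\widehat\bu$ is already correct, and we stop at that point. After the first round, only the bins that contain a changed entry, and the indices in those bins, need to be examined again. An entry changed in round $i$ is wrong before or after that round, so there are at most $2E/8^{i-1}$ such entries. The total work is therefore $O(M)$.\qed

\subsection{Proof of Proposition~\ref{prop:base}}
We use induction on $M$. If $M<M_0$, then $\tau_0M<1$ and there is nothing to correct. Let $M\ge M_0$ and $M'=\lceil M/4\rceil$. By induction, $\mathbf w$ has length $M''$ with $q_0^2\le M'\le M''\le2M'$, so $R(\mathbf w)$ is defined. The total length is at least $M$ and at most
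\[
M+2M'+\lceil M'/2\rceil\le\tfrac{13}{8}M+\tfrac72\le2M .
\]
Let $\bA'=g_0(R(\bA))$. The answers consist of $\bA\bx$, $\bA'\bx$ and $R(\bA')\bx$, with $E\le\tau_0M$ errors in total. We decode in three steps.
\begin{enumerate}
\item We have $E\le M/(4q_0)\le M''/q_0$. One peeling round for the design $\bA'$ therefore yields $\bA'\bx$ with at most $E/8\le\tau_0M'$ errors.
\item The decoder for length $M'$ computes $R(\bA)\bx$ exactly from this vector.
\item We have $E\le M/q_0$, and the digit answers for $\bA$ are now correct. Repeated peeling yields $\bA\bx$.
\end{enumerate}
The cost satisfies $T(M)\le T(M')+O(M)$, so $T(M)=O(M)$.\qed

\section{Proof of Proposition~\ref{prop:soft}: Soft Bin Detection}\label{app:soft}
Put $\Delta=1/2-\eps/2$.

\subsection{Distance within a Bin}
We claim that for every design $\bA'$ with $t$ rows, every real $\bx$ and every $a\in\R$,
\begin{equation}\label{eq:inner}
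\bA'\bx\ne\zero\quad\Longrightarrow\quad\|h(\bA')\bx-a\one\|_0\ge\Delta L .
\end{equation}
Any set of more than $(1/2+\eps/4)L_0$ rows of $[\bG\ \one]$ has full column rank modulo $2$, and hence over $\R$. So every non-trivial real combination of its columns has at least $(1/2-\eps/4)L_0$ non-zero entries.

Let $\mathbf a_i$ be column $i$ of $\bA'$. Part $\alpha$ of $h(\bA')\bx$ equals $\sum_kc_k\bG_k$, where $c_k$ is the sum of the $x_i$ with $\lambda_\alpha(\mathbf a_i)=k$. Since $\sum_kk\,c_k=\lambda_\alpha(\bA'\bx)$, the $c_k$ are not all zero when $\lambda_\alpha(\bA'\bx)\ne0$. Any $t$ of the forms $\lambda_\alpha$ give a Vandermonde matrix modulo $P$, so they are linearly independent over $\R$. Thus $\lambda_\alpha(\bA'\bx)\ne0$ for more than $P-t\ge(1-\eps/2)P$ values of $\alpha$. As $(1-\eps/2)(1/2-\eps/4)\ge\Delta$, this proves \eqref{eq:inner}.

\subsection{Proof of Part (i)}
Let $\mathbf T$ be the $t\times2^t$ matrix whose columns are all binary words. The correct answers of a bin have the form $h(\mathbf T)\mathbf c$ for a real vector $\mathbf c$. We call $h(\mathbf T)\mathbf c$ a \emph{codeword} and $\mathbf T\mathbf c$ its \emph{message}. The message of the correct codeword consists of the $t$ entries of $g_0(\bA)\bx$ that the bin reads. By \eqref{eq:inner} with $a=0$, codewords with different messages differ in at least $\Delta L$ positions.

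For bin $r$ and a codeword $\mathbf z$, let
\[
\rho_r(\mathbf z)=\frac{2\cdot\#\{\text{received answers that differ from }\mathbf z\}+\#\{\text{missing answers}\}}{L}.
\]
A position where $\mathbf z$ and $\mathbf z'$ differ contributes at least $2/L$ to $\rho_r(\mathbf z)+\rho_r(\mathbf z')$. Hence this sum is at least $2\Delta$ when their messages differ.

The bin finds a codeword of minimum cost $\widehat\rho_r$ by solving one linear system for each set of agreeing positions. This takes a constant number of operations. It proposes the message of that codeword with confidence $\omega_r=\max(0,\Delta-\widehat\rho_r)$. Each coordinate of $g_0$ takes the value with the largest total confidence over its $t$ edges.

Let $\rho_r^\star\ge\widehat\rho_r$ be the cost of the correct codeword. Put $\sigma_r=\omega_r$ if the proposed message is correct, and $\sigma_r=-\omega_r$ otherwise. We claim that
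\[
\sigma_r\ge\Delta-\rho_r^\star .
\]
If the message is correct, this follows from $\widehat\rho_r\le\rho_r^\star$. If it is not, then $\widehat\rho_r+\rho_r^\star\ge2\Delta$ and so $\rho_r^\star\ge\Delta$. Both $\widehat\rho_r-\Delta$ and $0$ are then at least $\Delta-\rho_r^\star$, and $\sigma_r$ is their minimum.

The average of $\rho_r^\star$ is $(2E+F)/m\le1/2-\eps$, so the average $\bar\sigma$ of the $\sigma_r$ is at least $\eps/2$. Coordinate $j$ receives the correct value whenever $(\bH\boldsymbol\sigma)_j>0$. Since $|\sigma_r|\le1/2$, Fact~\ref{fact:graph} gives
\[
\Big\|\tfrac1t\bH\boldsymbol\sigma-\bar\sigma\one\Big\|_2^2\le\frac4t\,\|\boldsymbol\sigma-\bar\sigma\one\|_2^2\le\frac4t\,\|\boldsymbol\sigma\|_2^2\le\frac Nt .
\]
Each wrong coordinate contributes at least $\eps^2/4$ to the left side. There are therefore at most $4N/(t\eps^2)\le\tau_0N/2\le\tau_0M$ of them, and Proposition~\ref{prop:base} recovers $\bA\bx$.\qed

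\subsection{Proof of Part (ii)}
Let $S$ be the support of $g_0(\bA)\bx$. By \eqref{eq:weight}, $|S|>\tau_0M\ge\tau_0N/2$. Let $T$ be the set of bins with no neighbor in $S$. Then
\[
0=\one_S^T\bH\one_T\ge\frac{t|S||T|}{N}-2\sqrt{t|S||T|},
\]
so $|T|\le4N^2/(t|S|)\le8N/(t\tau_0)\le\eps^2N$. Every other bin has a non-zero message. By \eqref{eq:inner}, any given number occurs in at most a fraction $\eps^2+1/2+\eps/2\le1/2+\eps$ of the entries.\qed

\section{Analysis of the Random Design}\label{app:sharp}
Choose $\kappa>0$ so small that $\gamma=\kappa(K+1)$ satisfies
\begin{equation}\label{eq:gamma}
\gamma\le\eps^2,\qquad\gamma\ln(e/\gamma)\le\eps^3 .
\end{equation}
This choice does not depend on $W$.

\subsection{Proof of Proposition~\ref{prop:random}(i)}
Let $\mathcal Y$ be the real column space of $\bB$, and let $\mathcal V=\mathcal Y^W\times\R^D$. Then $\dim\mathcal V\le Wm_1+\eps m$. To pool $j$ in block $r$ we attach the linear form
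\[
\phi_j(\by_1,\dots,\by_W,\boldsymbol\nu)=\nu_r+\sum_{c\in S_r}b_{jc}\,\by_c[\pi_{jc}],
\]
where $\pi_{jc}$ and $b_{jc}$ are the row and the bit chosen in Definition~\ref{def:random}. These random forms are mutually independent. For real $\bx$, the answer $(\bA\bx)_j$ is the value of $\phi_j$ at $\by_c=\bB\bx_c$, with $\nu_r$ equal to the contribution of the classes outside $S_r$.

Fix a set $J$ of $\lceil\kappa W\rceil$ classes. Call a vector of $\mathcal V$ \emph{active} if, for every $c\in J$, the first $M_1$ entries of $\by_c$ are not all zero. By \eqref{eq:weight}, an active vector has $\|\by_c\|_0>\tau_1m_1$ for all $c\in J$.

Call block $r$ \emph{good} if $|S_r\cap J|\ge\eps|J|/2$. For a uniform $r$, the quantity $|S_r\cap J|$ is hypergeometric with mean $\eps|J|$ and variance at most $\eps|J|$. By Chebyshev's inequality, at most a fraction $4/(\eps|J|)$ of the blocks are not good. This is at most $\eps$ when $W$ is large.

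Consider a fixed active vector and a pool $j$ in a good block. Let $k$ be the number of $c\in S_r$ with $\by_c[\pi_{jc}]\ne0$. It dominates a binomial variable with $\lceil\eps|J|/2\rceil$ trials and success probability $\tau_1$. Given the rows $\pi_{jc}$, the Littlewood--Offord inequality of Erd\H{o}s \cite{Erd} says that a sum of $k$ non-zero reals, each included with probability $1/2$, takes any given value with probability at most $\binom k{\lfloor k/2\rfloor}2^{-k}$. This tends to $0$ as $k$ grows. We can therefore choose $W$, depending only on $\eps$, so that
\begin{equation}\label{eq:lo}
\Pr[\phi_j\text{ vanishes at the given vector}]\le\eta:=2^{-3/\eps}.
\end{equation}

Now fix a set $I$ of at least $(1-\delta)m$ pools. By \eqref{eq:m}, the number of its pools in good blocks is at least
\[
(1-\delta-\eps)m\ge Wm_1+2\eps m\ge\dim\mathcal V+\eps m .
\]
Reveal their forms one at a time. Call a step \emph{wasted} if the common kernel of the earlier forms contains an active vector and the new form does not lower the dimension of that kernel. By \eqref{eq:lo}, each step is wasted with conditional probability at most $\eta$.

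Suppose that all classes of $J$ are undetermined by $I$. A real vector space is not a finite union of proper subspaces, so a single $\bx$ satisfies $(\bA\bx)_I=\zero$ and $\bA_1\bx_c\ne\zero$ for all $c\in J$. The kernel then contains an active vector at every step. At most $\dim\mathcal V$ steps lower the dimension, so at least $\eps m$ steps are wasted. This has probability at most $2^m\eta^{\eps m}=2^{-2m}$. A union bound over $I$ and $J$ shows that (i) fails with probability at most $2^{W-m}$.\qed

\subsection{Proof of Proposition~\ref{prop:random}(ii)}
Fix a set $J$ of at most $\kappa W$ classes and a class $c_0\in J$. Let $\mathcal U$ be the space of all tuples $(\bB\bx_c,\bZ\bx_c)_{c\in J}$ with real $\bx_c$. Since $M_1\le m_1$ and $Wm_1\le m$,
\[
\dim\mathcal U\le\kappa W(K+1)m_1\le\gamma m .
\]
For $\bx$ supported on $J$, the answer $(\bA\bx)_j$ is a linear form $\psi_j$ on $\mathcal U$. It depends only on the random choices made for the block of $j$. Call a tuple \emph{active} if $\bA_1\bx_{c_0}\ne\zero$. This is a property of the tuple, because $\bA_1\bx_{c_0}$ is part of $\bB\bx_{c_0}$.

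Fix a set $I_0$ of at most $\gamma m$ pools, and condition on the blocks that meet $I_0$. By \eqref{eq:gamma} there are at most $\eps D$ such blocks. If the common kernel of $\{\psi_j:j\in I_0\}$ contains an active tuple, select one and call it $\mathbf z(I_0)$.

Exactly $\eps D$ blocks have $c_0\in S_r$. Consider a block that does not meet $I_0$ and has $c_0\notin S_r$. For each of its pools, $\psi_j(\mathbf z(I_0))$ is a uniform entry of $\bZ\bx_{c_0}$ plus an independent term. By Proposition~\ref{prop:soft}(ii), it vanishes with probability at most $1/2+\eps$. The fractions of vanishing forms in these blocks are thus independent variables in $[0,1]$ with means at most $1/2+\eps$. By Hoeffding's inequality, their sum exceeds $(1/2+2\eps)D$ with probability at most $e^{-2\eps^2D}=e^{-2\eps^3m}$. Outside this event,
\begin{equation}\label{eq:zeros}
\#\{j:\psi_j(\mathbf z(I_0))=0\}\le(1/2+4\eps)m<(1-\delta)m .
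\end{equation}
By \eqref{eq:gamma}, there are at most $(e/\gamma)^{\gamma m}\le e^{\eps^3m}$ sets $I_0$. So with probability at least $1-W2^We^{-\eps^3m}$, inequality \eqref{eq:zeros} holds for all $J$, $c_0$ and $I_0$ for which $\mathbf z(I_0)$ exists.

Suppose that some $\bx$ violates (ii). Take $J$ and $c_0$ accordingly, and let $I$ be the zero set of $\bA\bx$, so that $|I|\ge(1-\delta)m$. Choose $I_0\subseteq I$ whose forms are a basis of the span of $\{\psi_j:j\in I\}$. Then $|I_0|\le\gamma m$. The tuple of $\bx$ is active and lies in the kernel of these forms, so $\mathbf z(I_0)$ exists. Every $\psi_j$ with $j\in I$ vanishes at $\mathbf z(I_0)$, which contradicts \eqref{eq:zeros}.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
\paragraph{Lower bound.} Deleting $\lfloor\delta m\rfloor$ rows from a $\delta$-robust design leaves a design that is injective on $\{0,1\}^n$. By Fact~\ref{fact:lind}, $m-\lfloor\delta m\rfloor\ge(2-o(1))n/\log n$.

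\paragraph{Decoder.} Suppose that the conclusions of Proposition~\ref{prop:random} hold. We are given $(\bA\bx)_I$, where $\bx$ is binary and $|I|\ge(1-\delta)m$.
\begin{enumerate}
\item By Gaussian elimination, find a real solution $\bx'$ of these equations and the set $J$ of classes undetermined by $I$. By part (i), $|J|\le\kappa W$.
\item For $c\notin J$ we have $\bA_1\bx'_c=\bA_1\bx_c$. Recover $\bx_c$ by Fact~\ref{fact:lind} and subtract its contribution from the answers.
\item Solve the remaining equations for a real vector $\bx''$ supported on $J$. Its difference from the restriction of $\bx$ to $J$ gives zero answers on $I$. By part (ii), $\bA_1\bx''_c=\bA_1\bx_c$ for every $c\in J$, and Fact~\ref{fact:lind} recovers these classes.
\end{enumerate}
This takes polynomial time. It also shows that two distinct binary vectors cannot agree on $(1-\delta)m$ answers, so $\bA$ is $\delta$-robust.

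\paragraph{Length.} Since $W$ is a constant, $WM_1=(2+o(1))n/\log n$. By the choice of $D$,
\[
m\le\frac{(1+\eps)WM_1}{1-\delta-3\eps}+O(1)=\frac{(1+\eps)(2+o(1))}{1-\delta-3\eps}\cdot\frac n{\log n}.
\]
For $\eps$ small enough in terms of $\delta$ and $\zeta$, and for large $n$, this is at most $\frac{2+\zeta}{1-\delta}\cdot\frac n{\log n}$. As $\zeta>0$ is arbitrary, the theorem follows.\qed

\end{document}
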